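\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Critical values in the spherical ensemble]{Critical values of $L^2$ normalized random holomorphic sections: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Zelditch showed that the expected density of critical values of a random holomorphic section of $L^n$, for a positive line bundle $L$, has a universal limit which is the same in the normalized Gaussian and the spherical ensembles. We give a short proof that treats the two ensembles together. A change of variables gives one exact formula for both densities, and the limit follows by dominated convergence. No Laplace transform has to be inverted. The formula also gives remainders of order $1/n$, with all derivatives, in both ensembles.
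\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a direct proof of the theorem of Feng and Zelditch \cite{FZ1} on the critical values of random holomorphic sections of large degree. Their main result concerns sections drawn uniformly from the $L^2$ unit sphere, and they reach it from the Gaussian case by inverting a Laplace transform. We show that the calculation can be done on the sphere itself, where it is no harder than for a Gaussian measure.

We first fix notation. Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact complex manifold $M$ of dimension $m\ge1$. In a local holomorphic frame $e$ write $|e|_h^2=e^{-\phi}$. The K\"ahler form is $\omega=\frac i2\partial\bar\partial\phi$, the volume form is $dV=\omega^m/m!$, and $V=\int_MdV$. Put $N=\dim H^0(M,L^n)$, and let $s_1,\dots,s_N$ be an orthonormal basis for the norm
$$\|s\|^2=\frac1V\int_M|s|_{h^n}^2\,dV .$$
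We identify a section with its coefficient vector $a\in\C^N$ by writing
$$s=N^{-1/2}(a_1s_1+\dots+a_Ns_N).$$
In the {\it normalized Gaussian ensemble}, $a$ has density $\pi^{-N}e^{-|a|^2}$, so that $\E\|s\|^2=1$. In the {\it spherical ensemble}, $a$ is uniform on the sphere $|a|^2=N$, so that $\|s\|=1$. With $\nabla$ the Chern connection, the empirical measure of critical values is
$$CV_s=\frac1{n^m}\sum_{z:\ \nabla s(z)=0}\delta_{|s(z)|_{h^n}} .$$
The density of $\E CV_s$ on $[0,\infty)$ is denoted by $\D_n^G$ in the Gaussian ensemble and by $\D_n^S$ in the spherical one. We write $\D_n$ for either.

\subsection{Statement of results}

Let $S(\C^m)$ be the space of complex symmetric $m\times m$ matrices, with norm $|\xi|^2=\sum_{i\le l}|\xi_{il}|^2$ and the corresponding Lebesgue measure $d\xi$. Given $\xi$, we always write $\Xi$ for the matrix obtained by multiplying its diagonal entries by $\sqrt2$. (This is $\sqrt P\xi$ in \cite{FZ1}.) Put
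$$k=\tfrac12(m+1)(m+2),\qquad \Delta(x,\xi)=\left|\det(\Xi\Xi^*-x^2I)\right|,$$
and
\begin{equation}\label{limit}
\D_\infty(x)=2\pi^{1-k}V\,x\,e^{-x^2}\int_{S(\C^m)}e^{-|\xi|^2}\Delta(x,\xi)\,d\xi .
\end{equation}

\begin{thm}[Feng--Zelditch]\label{main}
For large $n$, the measure $\E CV_s$ has a continuous density in both ensembles, and for every $x\ge0$,
$$\lim_{n\to\infty}\D_n^S(x)=\lim_{n\to\infty}\D_n^G(x)=\D_\infty(x).$$
\end{thm}

This is Theorem 2 of \cite{FZ1} together with the limit in Theorem 1 there; we refer throughout to the arXiv version. In \cite{FZ1} a remainder estimate is also given for the Gaussian ensemble. Our proof gives one for both ensembles.

\begin{thm}\label{rate}
Let $\kappa=2$ in the Gaussian ensemble and $\kappa=4$ in the spherical ensemble. There are constants $c,C$ such that, for large $n$ and all $x>0$,
\begin{equation}\label{rate0}
|\D_n(x)-\D_\infty(x)|\le \frac Cn\,x(1+x)^{2m+\kappa}e^{-(1-c/n)x^2}.
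\end{equation}
For each $j\ge1$ there are $C_j,\ell_j,n_j$ such that, for $n\ge n_j$, the density $\D_n$ is of class $C^j$ and, for all $x>0$,
\begin{equation}\label{ratej}
|\D_n^{(j)}(x)-\D_\infty^{(j)}(x)|\le \frac {C_j}n\,(1+x)^{\ell_j}e^{-(1-c/n)x^2}.
\end{equation}
\end{thm}

\begin{rem}
The Gaussian remainder is written in \cite{FZ1} as $O(n^{-1}x(1+x^4)e^{-x^2})$. Estimate \eqref{rate0} gives this on every bounded interval, and on $(0,\sqrt n\,]$ when $m=1$. As a bound uniform on $(0,\infty)$ it is false in general. We show in \S\ref{SHARP} that the correction to the exponent is needed, and that the degree of the polynomial must depend on $m$.
\end{rem}

\begin{rem}
The factor $1/V$ in the norm takes the place of the convention $V=1$ in \cite{FZ1}. Omitting it multiplies all critical values by $V^{-1/2}$.
\end{rem}

\subsection{The spherical ensemble}

In \cite{FZ1} the Gaussian density is found first, and is then expressed as a Laplace transform of the spherical one. The transform is inverted for $SU(2)$ polynomials, next for $SU(m+1)$ polynomials by means of fractional integrals, and finally on a general manifold after the Gaussian remainder has been dropped. The last step is delicate, since a pointwise bound on a Laplace transform does not by itself bound the original function.

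The proof below has none of these steps. The sections with a critical point at $z$ form a linear subspace, which cuts the sphere in a smaller sphere. The value and the Hessian at $z$ are a fixed number of almost orthonormal linear functions on that subspace, and a linear image of a sphere has an explicit density. As a result, the formula for $\D_n^S$ is the formula for $\D_n^G$ with $e^{-t}$ replaced by a multiple of $(1-t/N)_+^{N-k-1}$ (Proposition \ref{exact}). Apart from the change of variables formula, the only result quoted in the proof of Theorem \ref{main} is the leading term of the diagonal Bergman kernel expansion, which is also an input in \cite{FZ1}.

\subsection{Related results}

The ingredients are all known; what we add is their combination. Counting critical points by a change of variables on a sphere bundle goes back to Chern and Lashof \cite{CL}. Nicolaescu \cite{N} uses it to find the mean number of critical points of a real random function of norm one, and Lemma \ref{KR} is a weighted version of his formula for line bundles. General Kac--Rice formulae for sections are in \cite{BSZ}. The determinant $\Delta$ and the matrices $A$ and $\Lambda$ below come from Douglas, Shiffman and Zelditch \cite{DSZ1,DSZ2}. Lemma \ref{cov} is the leading order of their covariance calculation, and is close to Tian's almost orthogonality of peak sections \cite{T}.

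The density of a projected sphere is the classical route to the Poincar\'e--Borel theorem; see \cite{DF}. Shiffman and Zelditch \cite{SZ} applied that theorem to $1$-jets of sections in the spherical ensemble and obtained weak convergence of their laws. We need the density itself, because we restrict to the null set $\nabla s(z)=0$. Sun \cite{S} also works directly with the spherical ensemble, to find the mean Euler characteristic of high excursion sets. The addendum \cite{FZ2}, which builds on \cite{FZ1}, treats fixed Morse index and the second order term on Riemann surfaces.

\section{Background on the Bergman kernel}\label{BACKGROUND}

From now on $n$ is large, and constants are independent of $n$ and of $z\in M$.

\subsection{The diagonal expansion and normal coordinates}

By the theorem of Catlin \cite{C} and Zelditch \cite[Theorem 1]{Z}, there is a constant $b_0>0$ such that $n^{-m}\sum_j|s_j|^2_{h^n}=b_0+O(1/n)$ in $C^r(M)$ for every $r$. Averaging over $M$ gives $n^{-m}N=b_0+O(1/n)$. Hence
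\begin{equation}\label{bergman}
B_n:=\frac1N\sum_{j=1}^N|s_j|_{h^n}^2=1+O(1/n)\quad\text{in }C^4(M).
\end{equation}

For each $z\in M$ choose holomorphic coordinates $w$ centered at $z$, and a frame $e$, in which
\begin{equation}\label{normal}
\phi(w)=|w|^2+O(|w|^4).
\end{equation}
They are obtained from a fixed finite atlas by a quadratic change of coordinates and by multiplying the frame by the exponential of a cubic polynomial. We may therefore take them piecewise smooth in $z$, with bounds on all derivatives that are uniform in $z$. At $w=0$ the form $dV$ is Lebesgue measure. Write $s=fe^{\otimes n}$, where $f=\sum a_jf_j$ and $f_je^{\otimes n}=N^{-1/2}s_j$. Then
\begin{equation}\label{chern}
\nabla s=(\partial f-nf\,\partial\phi)\,e^{\otimes n}.
\end{equation}

\subsection{Covariance matrices}

Define linear maps $\Gamma:\C^N\to\C^m$ and $T:\C^N\to\C\times S(\C^m)\cong\C^{k-m}$, depending on $z$, by
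$$\Gamma a=n^{-1/2}\partial f(0),\qquad Ta=(y,\xi),\quad\text{where } y=f(0),\ \ \Xi=n^{-1}\big(\partial_i\partial_lf(0)\big).$$
Thus $|y|=|s(z)|_{h^n}$, and $K_z=\ker\Gamma$ is the space of sections with $\nabla s(z)=0$. Put
$$A_z=\Gamma\Gamma^*,\qquad \Lambda_z=(T|_{K_z})(T|_{K_z})^*.$$

\begin{lem}\label{cov}
$A_z=I+O(1/n)$ and $\Lambda_z=I+O(1/n)$. In particular, $\Gamma$ and $T|_{K_z}$ are onto.
\end{lem}

\begin{proof}
Let $F_j(u)=f_j(u/\sqrt n)$. By \eqref{bergman} and \eqref{normal},
$$\sum_j|F_j(u)|^2=B_n(u/\sqrt n)\,e^{n\phi(u/\sqrt n)}=e^{|u|^2}+O(1/n)\quad\text{in }C^4(|u|\le1).$$
Apply $\partial^\alpha\bar\partial^\beta$ at $u=0$, with $|\alpha|,|\beta|\le2$. Since the $F_j$ are holomorphic,
$$\sum_j\partial^\alpha F_j(0)\,\overline{\partial^\beta F_j(0)}=\alpha!\,\delta_{\alpha\beta}+O(1/n).$$
The rows of $\Gamma$ and $T$ are the vectors $(\partial^\alpha F_j(0)/\sqrt{\alpha!})_{j=1}^N$ with $|\alpha|\le2$, so they are orthonormal up to $O(1/n)$. The lemma follows, because the orthogonal projection onto $K_z$ is $I-\Gamma^*A_z^{-1}\Gamma$, and so $\Lambda_z=TT^*-T\Gamma^*A_z^{-1}\Gamma T^*$.
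\end{proof}

\section{A Kac--Rice formula for both ensembles}\label{KRSECT}

Let $X$ be $\C^N$ in the Gaussian case and the sphere $|a|^2=N$ in the spherical case. Let $\rho$ be the density of the ensemble on $X$, that is, $\pi^{-N}e^{-|a|^2}$ or $1/\operatorname{vol}(X)$. Put $X_z=X\cap K_z$. We write $da$ for Euclidean volume on $X$ or on $X_z$.

\begin{lem}\label{KR}
For every Borel function $\psi\ge0$,
$$\E\langle CV_s,\psi\rangle=\int_M\frac{1}{\det A_z}\int_{X_z}\psi(|y|)\,\Delta(|y|,\xi)\,\rho(a)\,da\,dV(z).$$
\end{lem}

\begin{proof}
We use the change of variables (area) formula \cite[\S3.2]{F}: if $\Phi:\ical\to X$ is a smooth map between manifolds of equal dimension with smooth volume densities, and $H\ge0$ is Borel, then
$$\int_X\sum_{p\in\Phi^{-1}(a)}H(p)\,da=\int_{\ical}H\,|\operatorname{Jac}\Phi| .$$
Take $\ical=\{(z,a):a\in X_z\}$, with the volume $da\,dV(z)$. Since $\Gamma$ is onto, $\ical$ is a smooth fiber bundle over $M$ and $\dim\ical=\dim X$. Take $\Phi(z,a)=a$ and $H=n^{-m}\psi(|s(z)|_{h^n})\rho(a)$. The left side is then $\E\langle CV_s,\psi\rangle$, and it remains to find the Jacobian.

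At $(z,a)\in\ical$ there is an orthogonal splitting $T_aX=T_aX_z\oplus K_z^\perp$, and $d\Phi$ is the identity on the fiber directions $T_aX_z$. So $|\operatorname{Jac}\Phi|$ is the Jacobian of the map $T_zM\to K_z^\perp$, $\dot w\mapsto\dot a^\perp$, where $(\dot w,\dot a)$ is tangent to $\ical$ and $\dot a^\perp$ is the component of $\dot a$ in $K_z^\perp$. Differentiate the equation $\partial f-nf\partial\phi=0$ of $\ical$ at $w=0$. Since $\partial\phi=\bar w+O(|w|^3)$, we get
$$\Gamma\dot a^\perp=-\sqrt n\,\big(\Xi\dot w-y\,\overline{\dot w}\big).$$
The real Jacobian of $\Gamma:K_z^\perp\to\C^m$ is $\det A_z$. That of $\dot w\mapsto\Xi\dot w-y\overline{\dot w}$ is
$$\left|\det\begin{pmatrix}\Xi&-yI\\-\bar yI&\overline\Xi\end{pmatrix}\right|=\left|\det(\Xi\overline\Xi-|y|^2I)\right|=\Delta(|y|,\xi).$$
Hence $|\operatorname{Jac}\Phi|=n^m\Delta(|y|,\xi)/\det A_z$.
\end{proof}

The inner integrand, apart from $\rho$, depends only on $Ta$. We now integrate out the other variables. For $t\ge0$ put
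$$g_n(t)=\begin{cases}e^{-t}&\text{(Gaussian ensemble)},\\[3pt] \prod_{i=1}^k\left(1-\frac iN\right)\cdot\left(1-\frac tN\right)_+^{N-k-1}&\text{(spherical ensemble)},\end{cases}$$
and for $W\in\C\times S(\C^m)$ put
$$Q_z(W)=\langle\Lambda_z^{-1}W,W\rangle,\qquad p_z^n(W)=\frac{g_n(Q_z(W))}{\det A_z\,\det\Lambda_z}.$$

\begin{prop}\label{exact}
In either ensemble, $\E CV_s$ has the density
\begin{equation}\label{formula}
\D_n(x)=2\pi^{1-k}x\int_M\int_{S(\C^m)}p^n_z(x,\xi)\,\Delta(x,\xi)\,d\xi\,dV(z).
\end{equation}
\end{prop}

\begin{proof}
The kernel of $T|_{K_z}$ has complex dimension $N-k$. Let $E$ be its orthogonal complement in $K_z$. We claim that orthogonal projection onto $E$ carries the measure $\rho\,da$ on $X_z$ to $\pi^{-k}g_n(|v|^2)\,dv$.

In the Gaussian case this is Fubini's theorem. For the spherical case, Fubini's theorem shows that Lebesgue measure on the ball of radius $r$ in $K_z$ projects to $\frac{\pi^{N-k}}{(N-k)!}(r^2-|v|^2)_+^{N-k}dv$. Differentiating in $r$, we see that surface measure on its boundary projects to
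$$\frac{2\pi^{N-k}\,r}{(N-k-1)!}\,(r^2-|v|^2)_+^{N-k-1}\,dv .$$
Set $r^2=N$ and divide by $\operatorname{vol}(X)=2\pi^Nr^{2N-1}/(N-1)!$ to obtain the claim.

The isomorphism $T|_E$ has real Jacobian $\det\Lambda_z$, and $|v|^2=Q_z(Tv)$ for $v\in E$. So Lemma \ref{KR} becomes
$$\E\langle CV_s,\psi\rangle=\pi^{-k}\int_M\int_{\C}\int_{S(\C^m)}\psi(|y|)\,p_z^n(y,\xi)\,\Delta(|y|,\xi)\,d\xi\,dy\,dV(z).$$
Write $y=xe^{i\theta}$ and replace $\xi$ by $e^{i\theta}\xi$. Both $Q_z$ and $\Delta$ are unchanged by a common phase, so $dy$ becomes $2\pi x\,dx$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From $1-t/N\le e^{-t/N}$ we get
\begin{equation}\label{elem}
(1-t/N)_+^{N-b}\le e^{b-t}\qquad(t\ge0,\ 0\le b<N).
\end{equation}
Thus in both ensembles $0\le g_n(t)\le e^{k+1-t}$. Also $g_n(t)\to e^{-t}$ locally uniformly, since $N\to\infty$. By Lemma \ref{cov} it follows that
$$p_z^n(W)\to e^{-|W|^2}\qquad\text{and}\qquad 0\le p_z^n(W)\le Ce^{-|W|^2/2}.$$
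Finally, $\Delta(x,\xi)\le C(x^2+|\xi|^2)^m$. By dominated convergence, \eqref{formula} is continuous in $x$ and tends to \eqref{limit}. \qed

\section{Remainder estimate: Proof of Theorem \ref{rate}}

By \eqref{formula}, with $R_z(W)=p_z^n(W)-e^{-|W|^2}$,
\begin{equation}\label{diff}
\D_n(x)-\D_\infty(x)=2\pi^{1-k}x\int_M\int_{S(\C^m)}R_z(x,\xi)\,\Delta(x,\xi)\,d\xi\,dV(z).
\end{equation}
Using Lemma \ref{cov}, fix $c$ so that $\big|Q_z(W)-|W|^2\big|\le c|W|^2/n$, and assume $n\ge2c$.

\begin{lem}\label{remainder}
Let $\partial^j$ be a real partial derivative in $W$ of order $j\ge0$. For $n\ge n_j$,
$$|\partial^jR_z(W)|\le\frac{C_j}n\,(1+|W|)^{j+\kappa}\,e^{-(1-c/n)|W|^2}.$$
\end{lem}

\begin{proof}
Fix $b\ge0$ and let $N>b+1$. The function $e^t(1-t/N)_+^{N-b}$ equals $1$ at $t=0$. Its derivative is $\frac{b-t}Ne^t(1-t/N)_+^{N-b-1}$, which is $O((1+t)/N)$ by \eqref{elem}. So the function is $1+O((1+t)^2/N)$ on $[0,\infty)$. In the spherical case $g_n^{(i)}(t)$ is $(1-t/N)_+^{N-k-1-i}$ times a constant $(-1)^i+O(1/N)$. Since $1/N=O(1/n)$,
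\begin{equation}\label{gn}
|g_n^{(i)}(t)-(-1)^ie^{-t}|\le\frac{C_i}n\,(1+t)^2e^{-t}.
\end{equation}
In the Gaussian case the left side is zero. Next, by the mean value theorem,
\begin{equation}\label{mvt}
\big|e^{-Q_z(W)}-e^{-|W|^2}\big|\le\frac cn\,|W|^2e^{-(1-c/n)|W|^2}.
\end{equation}
By the chain rule, $\partial^jp_z^n=\sum_{i\le j}g_n^{(i)}(Q_z)\,r_i$, where the $r_i$ are polynomials in $W$ of degree at most $j$. By Lemma \ref{cov}, their coefficients are within $O(1/n)$ of those for $A_z=I$, $\Lambda_z=I$. Comparing term by term with the same expansion of $\partial^je^{-|W|^2}$, and using \eqref{gn} and \eqref{mvt}, we get the lemma.
\end{proof}

Inserting the case $j=0$ in \eqref{diff} and integrating in $\xi$ proves \eqref{rate0}.

\subsection{Derivatives}

The only obstacle to differentiating \eqref{diff} is the absolute value in $\Delta$. We remove it with polar coordinates on $S(\C^m)$ \cite[Chapter III]{H}: the measure $d\xi$ is the image of
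$$\text{const}\cdot\prod_i\sigma_i\prod_{i<l}(\sigma_i^2-\sigma_l^2)\,d\sigma\,dU\qquad(\sigma_1>\dots>\sigma_m>0,\ \ U\in U(m))$$
under $\Xi=U\diag(\sigma)U^{t}$, where $dU$ is Haar measure. In these coordinates $\Delta=\prod_i|\sigma_i^2-x^2|$ and $|\xi|^2=\frac12\sum_i\sigma_i^2$.

Split the integral according to the number $q\in\{0,\dots,m\}$ of the $\sigma_i$ that exceed $x$. On the $q$th piece put $\sigma_i=x+t_i$ for $i\le q$ and $\sigma_i=xt_i$ for $i>q$. The new domain
$$\Omega_q=\{t_1>\dots>t_q>0,\ \ 1>t_{q+1}>\dots>t_m>0\}$$
does not depend on $x$, and each factor $\sigma_i^2-x^2$ has a fixed sign on it. Therefore
$$\D_n(x)-\D_\infty(x)=\sum_{q=0}^m\int_M\int_{U(m)}\int_{\Omega_q}R_z(W)\,J_q(x,t)\,dt\,dU\,dV(z),$$
where the $J_q$ are polynomials depending only on $m$ and $q$. Here $W=(x,\xi)$ is an affine function of $x$ with bounded slope, and
$$x^2+\tfrac12\sum_{i\le q}t_i^2\le|W|^2\le C(x+|t|)^2 .$$
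By Lemma \ref{remainder} we may differentiate $j$ times in $x$ under the integral sign. The resulting integrand is at most
$$\frac{C_j}n\,(1+x+|t|)^{\ell_j}\,e^{-(1-c/n)x^2}\,e^{-\frac14\sum_{i\le q}t_i^2},$$
and integrating it gives the bound in \eqref{ratej}. The same argument with $e^{-|W|^2}$ in place of $R_z$ shows that $\D_\infty$ is smooth, so $\D_n$ is of class $C^j$. \qed

\section{Examples and the value distribution}

This section is not needed for the proofs above.

\subsection{The Fubini--Study case}\label{FS}

For $\mathcal O(1)\to\CP^m$ we have $B_n=1$ and $\sum|F_j(u)|^2=(1+|u|^2/n)^n$. Hence $A_z=I$ and $\Lambda_z=\diag(1,\tau I)$ with $\tau=1-1/n$, and \eqref{formula} becomes
\begin{equation}\label{FSformula}
\D_n(x)=2\pi^{1-k}Vx\int_{S(\C^m)}g_n(x^2+|\xi|^2)\,\Delta(x,\sqrt\tau\,\xi)\,d\xi .
\end{equation}
For $m=1$, where $V=\pi$, this is $2x\int_0^\infty g_n(x^2+r)\,|2\tau r-x^2|\,dr$. Its limit is $x(2x^2-4+8e^{-x^2/2})e^{-x^2}$, as in \cite{FZ1}. In both ensembles $n\int\D_n\,dx=(5n^2-8n+4)/(3n-2)$, which is the mean number of critical points found in \cite{DSZ1}.

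\subsection{The form of the remainder}\label{SHARP}

Suppose that $B_n$ is not constant. By \cite{L}, this holds for all large $n$ if the scalar curvature is not constant. Since $B_n$ has mean $1$, there is a point $z$ with $\beta=B_n(z)>1$. The maximum of $|s|_{h^n}$ is a critical value, so
$$n^m\int_x^\infty\D_n^G(u)\,du\ \ge\ \operatorname{Prob}\big(|s(z)|_{h^n}>x\big)=e^{-x^2/\beta}.$$
Thus $\D_n^G-\D_\infty$ is not bounded by any polynomial times $e^{-x^2}$, and one cannot take $c=0$ in \eqref{rate0}.

On $\CP^m$, expanding $\Delta$ in \eqref{FSformula} for large $x$ shows that $\D_n^G-\D_\infty$ is asymptotic to a positive multiple of $n^{-1}x^{2m-1}e^{-x^2}$ as $x\to\infty$. So the degree of the polynomial in \eqref{rate0} must grow with $m$.

\subsection{Value distribution}

The linear function $a\mapsto y$ on $\C^N$ has squared norm $B_n(z)$. Project the whole sphere onto one complex line, as in the proof of Proposition \ref{exact}. This shows that, for $s$ in the spherical ensemble and $z$ distributed by $dV/V$, the value $|s(z)|_{h^n}$ has density
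$$\frac{N-1}{NV}\int_M\frac{2x}{B_n(z)}\left(1-\frac{x^2}{NB_n(z)}\right)_+^{N-2}dV(z).$$
By \eqref{bergman} it tends to $2xe^{-x^2}$, which is Theorem 3 of \cite{FZ1}.

\begin{thebibliography}{DSZ2}

\bibitem[BSZ]{BSZ} P. Bleher, B. Shiffman and S. Zelditch, Universality and scaling of zeros on symplectic manifolds, in {\it Random matrix models and their applications}, MSRI Publ. 40, Cambridge Univ. Press, 2001, 31--69.

\bibitem[C]{C} D. Catlin, The Bergman kernel and a theorem of Tian, in {\it Analysis and geometry in several complex variables (Katata, 1997)}, Birkh\"auser, 1999, 1--23.

\bibitem[CL]{CL} S. S. Chern and R. K. Lashof, On the total curvature of immersed manifolds, Amer. J. Math. 79 (1957), 306--318.

\bibitem[DF]{DF} P. Diaconis and D. Freedman, A dozen de Finetti-style results in search of a theory, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), 397--423.

\bibitem[DSZ1]{DSZ1} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua I, Comm. Math. Phys. 252 (2004), 325--358.

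\bibitem[DSZ2]{DSZ2} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua II: asymptotics and extremal metrics, J. Differential Geom. 72 (2006), 381--427.

\bibitem[F]{F} H. Federer, {\it Geometric measure theory}, Springer, 1969.

\bibitem[FZ1]{FZ1} R. Feng and S. Zelditch, Critical values of random analytic functions on complex manifolds, Indiana Univ. Math. J. 63 (2014), 651--686; arXiv:1212.4762.

\bibitem[FZ2]{FZ2} R. Feng and S. Zelditch, Critical values of fixed Morse index of random analytic functions on Riemann surfaces, arXiv:1503.08892.

\bibitem[H]{H} L. K. Hua, {\it Harmonic analysis of functions of several complex variables in the classical domains}, Transl. Math. Monographs 6, Amer. Math. Soc., 1963.

\bibitem[L]{L} Z. Lu, On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch, Amer. J. Math. 122 (2000), 235--273.

\bibitem[N]{N} L. I. Nicolaescu, Critical sets of random smooth functions on products of spheres, arXiv:1008.5085.

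\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds: an addendum, Proc. Amer. Math. Soc. 131 (2003), 291--302.

\bibitem[S]{S} J. Sun, Expected Euler characteristic of excursion sets of random holomorphic sections on complex manifolds, arXiv:1103.4598.

\bibitem[T]{T} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, J. Differential Geom. 32 (1990), 99--130.

\bibitem[Z]{Z} S. Zelditch, Szeg\"o kernels and a theorem of Tian, Internat. Math. Res. Notices 1998, no. 6, 317--331.

\end{thebibliography}
\end{document}
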